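# Sign and magnitude of the $K_1(1270/1400)$ mixing angle from local twist-two currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial-vector kaons $K_1(1270)$ and $K_1(1400)$ are mixtures of $K_{1A}$ and $K_{1B}$. We show that the angle $46.95^\circ$ recently obtained from a coordinate-dependent current is not their mixing angle. We replace that current by a local twist-two operator, which gives a scale-independent definition of the angle, including its sign. Finite-energy sum rules at next-to-next-to-leading order (NNLO), with the kaon pole taken from lattice QCD, give a positive sign at about three standard deviations if the poles dominate. The magnitude follows from $\bar B_s\to D_s^+K_1^-$ and $\tau\to K_1\nu_\tau$ data. We find $\theta=+(41\pm5)^\circ$, with no tuned parameter, mass formula or quark-model input.

## I. INTRODUCTION

Since the strange quark is heavier than the up and down quarks, the strange members of the $^3P_1$ and $^1P_1$ nonets mix:

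$$
\begin{aligned}
|K_1(1270)\rangle&=\sin\theta\,|K_{1A}\rangle+\cos\theta\,|K_{1B}\rangle,\\
|K_1(1400)\rangle&=\cos\theta\,|K_{1A}\rangle-\sin\theta\,|K_{1B}\rangle .
\end{aligned}\tag{1}
$$

The angle enters the description of weak decays into $K_1$ mesons. It also enters the $K\bar K_1(1400)$ molecular picture of $\eta_1(1855)$ [1].

Masses and decay rates gave $33^\circ$ or $57^\circ$ in Ref. [2], and nonet mass relations favor the smaller value [3]. An effective Lagrangian fit gave $|\theta|=(33.6\pm4.3)^\circ$ [4], while a quark-pair creation model prefers about $60^\circ$ [5]. Weak decays have been less precise. The CLEO analysis of $\tau$ decays has errors of about $25^\circ$ [6]. Combining $\tau$ decays with $B\to K_1\gamma$ and light-cone sum rules gave $-(34\pm13)^\circ$ [7].

In QCD sum rules, diagonalizing an axial–tensor correlation matrix gave $(39\pm4)^\circ$ [8]. This method, recently applied at next-to-leading order (NLO) to $B_c$ mesons [9], requires a choice of the relative normalization of the two currents. A three-point sum rule gave $(22\pm7)^\circ$ or $(68\pm7)^\circ$ [10]. The smallest error is quoted by Liu, Chen, Lian, Li and Chen [1], who found $(46.95^{+0.25}_{-0.23})^\circ$ by tuning a coordinate-dependent current to the two masses.

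In this work we show that this last number does not measure the mixing, and we give a determination that replaces it. We use the correlator that determines the first Gegenbauer moment $a_1^K$ of the kaon [11], known at NNLO from Chetyrkin, Khodjamirian and Pivovarov [12]. The $K_1$ states appeared there as a background. Since $a_1^K$ is now known from lattice QCD, we can solve for them instead. Yang studied the moments of the unmixed $K_{1A}$ and $K_{1B}$ states [13].

For the magnitude we follow the suggestion of Li, Lü and Wang [14] to compare the two $B\to DK_1$ rates, and apply it to the LHCb amplitude analysis of $B_s\to D_sK\pi\pi$ [15]. To our knowledge, neither extraction has been made before.

In Sec. II we construct the operators and determine the sign of $\theta$. In Sec. III we determine its magnitude. Sec. IV is a summary.

## II. QCD SUM RULES FOR THE $K_1$ MIXING

### A. Choice of the $K_1$ operators

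The second current of Ref. [1] is $R_B\,x_\alpha\,\bar s\sigma^{\mu\alpha}\gamma_5q(x)$, with an adjustable constant $R_B$. It vanishes at $x=0$, so its two-point function with one current at the origin is zero. The appendix of Ref. [1] instead inserts the separation $x$ at both vertices.

The resulting function can be found exactly. Let $\Pi_+$ and $\Pi_-$ be the $1^+$ and $1^-$ amplitudes of the ordinary tensor correlator, and let $\mathcal D=2s\,d/ds$ with $s=p^2$. We show in the Appendix that

$$
\Pi^{\rm V}_{BB}=-R_B^2\,(\mathcal D+3)\big[(\mathcal D+4)\Pi_++2\Pi_-\big].\tag{2}
$$

Inserting the known expansion [16]

$$
\Pi_\pm=-\frac{\ln(-s)}{8\pi^2}-\frac{\langle g^2G^2\rangle}{96\pi^2s^2}+\cdots
$$

gives

$$
\Pi^{\rm V}_{BB}=\frac{9R_B^2}{4\pi^2}\ln(-s)-\frac{R_B^2\langle g^2G^2\rangle}{48\pi^2s^2}+\cdots .\tag{3}
$$

These are exactly the corresponding terms in Eq. (13) of Ref. [1].

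By Eq. (2), this function has triple poles at the $K_1$ masses and a double pole at the $K^*(892)$, which has the wrong parity. Its asymptotic spectral density is $-9R_B^2/4\pi^2<0$. It therefore cannot be matched to a simple $K_1$ pole plus a positive continuum.

This also explains why the fitted angle is close to $45^\circ$. Apart from a cross term that vanishes for massless quarks, the two extracted masses are one and the same function of $R_B\cot\theta$ and of $R_B\tan\theta$. Equal target masses are then reproduced by $\theta=45^\circ$. The procedure would thus return maximal mixing for $a_1(1260)$ and $b_1(1235)$, whose mixing is forbidden by $G$ parity.

We use instead the local operators

$$
J_A=\bar s\,\gamma_\mu z^\mu\gamma_5\,u,\qquad
J_B=\bar s\,\gamma_\mu z^\mu\gamma_5\,(iz\cdot\overleftrightarrow D)\,u,\qquad z^2=0 .\tag{4}
$$

They have opposite parity under charge conjugation combined with $s\leftrightarrow u$. In the SU(3) limit, $J_A$ therefore couples to $K_{1A}$ but not to $K_{1B}$, and $J_B$ does the reverse.

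Label $K_1(1270)$ and $K_1(1400)$ by $n=1,2$, and define

$$
\langle n|J_A|0\rangle=-if_nm_n(\epsilon^*\!\cdot z),\qquad
\langle n|J_B|0\rangle=-ig_nm_n(\epsilon^*\!\cdot z)(p\cdot z).\tag{5}
$$

The couplings can be chosen real by time reversal. With the conventions of Ref. [12], $g_n/f_n$ is the mean difference of the strange and nonstrange momentum fractions.

In analogy with the two-angle description of $\eta$–$\eta'$ mixing [17], we write

$$
f_1=F\sin\theta,\quad f_2=F\cos\theta,\qquad
g_1=G\cos\theta',\quad g_2=-G\sin\theta',\tag{6}
$$

with $F,G>0$. This is Eq. (1), with $K_{1B}$ defined as the combination that does not couple to the axial current. We fix its phase by requiring a positive coupling to $J_B$, that is, $\cos(\theta-\theta')>0$.

Both angles are independent of the normalization of the currents. They are also independent of the renormalization scale, to all orders. Indeed, $J_A$ is not renormalized. The only operator that could mix with $J_B$ is $(z\cdot\partial)J_A$, and mass-independent counterterms respect the discrete symmetry that forbids this [12]. A change of scale therefore changes only $G$.

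The residues $r_n\equiv f_ng_n$ do not depend on the phases of the states. From Eq. (6),

$$
f_2^2r_1-f_1^2r_2=\tfrac12F^3G\,\cos(\theta-\theta')\,\sin2\theta,\qquad
\frac{\tan\theta'}{\tan\theta}=-\frac{r_2}{r_1}.\tag{7}
$$

Hence $r_1>0>r_2$ implies $0<\theta<90^\circ$.

### B. Finite-energy sum rules

Consider

$$
i\int d^4x\,e^{iq\cdot x}\langle0|T\,J_A^\dagger(x)J_B(0)|0\rangle=(q\cdot z)^3\,\Pi(Q^2),\qquad Q^2=-q^2 .\tag{8}
$$

Only $0^-$ and $1^+$ states couple to $J_A$. Since $\sum_\lambda m_n^2|\epsilon\cdot z|^2=(p\cdot z)^2$, each $K_1$ contributes $r_n/(m_n^2+Q^2)$. The kaon contributes a pole with residue $r_K=\frac35a_1^Kf_K^2$.

We write the spectral function as

$$
\rho(s)=r_K\delta(s-m_K^2)+\sum_{n=1,2}r_n\delta(s-m_n^2)+\Theta(s-s_0)\rho_{\rm OPE}(s)+\rho_c(s).\tag{9}
$$

This defines the remainder $\rho_c$, which the usual narrow-resonance and duality approximations set to zero. We keep it, assuming that its first three moments exist.

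With $a=\alpha_s/\pi$, $l=\ln(\mu^2/Q^2)$ and $m_u=0$, the operator product expansion (OPE) in the $\overline{\rm MS}$ scheme is [12]

$$
\Pi=\frac{m_s^2\,C_2}{4\pi^2Q^2}-\frac{m_s\langle\bar ss\rangle C_s+m_s\langle\bar uu\rangle C_u}{Q^4}+\frac{A_6}{Q^6}+\cdots,\tag{10}
$$

where

$$
\begin{aligned}
C_2&=1+a\left(\tfrac{26}{9}+\tfrac{10}{9}l\right)+a^2\left(\tfrac{366659}{11664}-\tfrac{29}{9}\zeta_3+\tfrac{14449}{972}l+\tfrac{605}{324}l^2\right),\\
C_s&=1-a\left(\tfrac{112}{27}+\tfrac89l\right)-a^2\left(\tfrac{28135}{1458}-4\zeta_3+\tfrac{218}{27}l+\tfrac{49}{81}l^2\right),\\
C_u&=\tfrac49a+a^2\left(\tfrac{59}{54}+\tfrac{49}{81}l\right),\\
A_6&=\tfrac23m_sm_0^2\langle\bar ss\rangle-\tfrac{32}{27}\pi\alpha_s\left(\langle\bar ss\rangle^2-\langle\bar uu\rangle^2\right).
\end{aligned}\tag{11}
$$

Here $m_0^2\langle\bar ss\rangle$ is the mixed condensate. We omit the $m_s^4$, $m_s^3\langle\bar ss\rangle$ and $m_s^2\langle G^2\rangle$ terms of Ref. [12], whose effects are below a tenth of the errors found below.

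Cauchy's theorem on the circle $Q^2=s_0e^{i\phi}$ gives

$$
N_k\equiv\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,Q^2(-Q^2)^k\,\Pi_{\rm OPE}-r_Km_K^{2k}
=r_1m_1^{2k}+r_2m_2^{2k}+\int ds\,s^k\rho_c .\tag{12}
$$

The integrals are elementary. On the circle $l=L-i\phi$, with $L=\ln(\mu^2/s_0)$. For integer $\nu\neq0$, the averages of $i\phi\,e^{i\nu\phi}$ and $(i\phi)^2e^{i\nu\phi}$ are $(-1)^\nu/\nu$ and $-2(-1)^\nu/\nu^2$. A term $[c_0+c_1(l-L)+c_2(l-L)^2]/Q^{2j+2}$ thus contributes to $N_k$ the amount

$$
(-1)^js_0^{\nu}\times
\begin{cases}
c_0-\pi^2c_2/3,&\nu=0,\\
-c_1/\nu-2c_2/\nu^2,&\nu\ne0,
\end{cases}
\qquad \nu=k-j .\tag{13}
$$

With $\Delta=m_2^2-m_1^2$, three combinations separate the two residues and the remainder:

$$
\begin{aligned}
X_1&\equiv m_2^2N_0-N_1=\Delta\,r_1-\int ds\,(s-m_2^2)\rho_c,\\
X_2&\equiv m_1^2N_0-N_1=-\Delta\,r_2-\int ds\,(s-m_1^2)\rho_c,\\
Y&\equiv N_2-(m_1^2+m_2^2)N_1+m_1^2m_2^2N_0=\int ds\,(s-m_1^2)(s-m_2^2)\rho_c .
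\end{aligned}\tag{14}
$$

The coefficient $A_6$ does not enter $X_1$ or $X_2$. At this order they are therefore independent of the mixed condensate and of the factorization of four-quark condensates.

### C. Sign of the mixing angle

At $\mu=2$ GeV we use the following inputs [12,18–21]:

$$
\begin{gathered}
a=0.095,\quad m_s=93.5\ {\rm MeV},\quad m_0^2=(0.8\pm0.2)\ {\rm GeV}^2,\\
\langle\bar ss\rangle=-(296\pm11\ {\rm MeV})^3,\quad\langle\bar uu\rangle=-(283\ {\rm MeV})^3,\\
a_1^K=0.0525\pm0.0033,\quad f_K=155.7\ {\rm MeV},\\
m_K^2=0.244\ {\rm GeV}^2,\quad m_1^2=1.570\ {\rm GeV}^2,\quad m_2^2=1.968\ {\rm GeV}^2 .
\end{gathered}\tag{15}
$$

We take $s_0=(2.6\pm0.3)$ GeV$^2$, near the onset of the $K_1(1650)$. For the central value, the coefficients $(c_0,c_1,c_2)$ are

- $(1.630,\ 0.254,\ 0.0169)$ for $C_2$,
- $(0.406,\ -0.162,\ -0.0055)$ for $C_s$,
- $(0.0545,\ 0.0055,\ 0)$ for $C_u$.

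Equation (13) then gives Table I.

**TABLE I.** Contributions to $N_k$, in units of $10^{-4}\,{\rm GeV}^{2k+2}$.

| Term | $N_0$ | $N_1$ | $N_2$ |
|---|---|---|---|
| $m_s^2$ | 3.49 | −1.66 | −2.03 |
| $m_s\langle\bar ss\rangle$ | 1.41 | −10.29 | −10.90 |
| $m_s\langle\bar uu\rangle$ | −0.04 | −1.15 | 0.30 |
| $A_6$ | 0 | 0 | −14.70 |
| Kaon | −7.64 | −1.86 | −0.45 |
| Total | −2.78 | −14.96 | −27.78 |

Table II shows the combinations (14) order by order.

**TABLE II.** $X_1$ and $X_2$ in $10^{-4}\,{\rm GeV}^4$, and $Y$ in $10^{-4}\,{\rm GeV}^6$.

| | Leading order | NLO | NNLO |
|---|---|---|---|
| $X_1$ | 15.4 | 9.4 | $9.5\pm3.0$ |
| $X_2$ | 17.6 | 11.0 | $10.6\pm3.0$ |
| $Y$ | 60 | 27 | $17\pm17$ |

The small NNLO change in $X_{1,2}$ is partly a cancellation. We therefore take the largest individual NNLO term as the truncation error, which is 2.5 for $X_{1,2}$ and 16 for $Y$. The other errors of $X_{1,2}$ are 1.5 from $\langle\bar ss\rangle$, 0.8 from $a_1^K$, and less than 0.5 from $s_0$ and $m_s$. Both quantities remain positive for any $|\langle\bar ss\rangle|>(200\ {\rm MeV})^3$.

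By Eq. (14), positive $X_1$ and $X_2$ imply $r_1>0>r_2$ under either of two conditions:

1. The pole terms in $X_1$ and $X_2$ exceed the remainders in magnitude. This is the usual requirement of pole dominance.
2. The remainder is nonnegative and lies above $m_2^2$, whatever its size.

The third sum rule provides a loose check. The value of $Y$ is compatible with $\rho_c=0$, and its central value has the sign required by the second condition.

Under either condition, Eq. (7) gives

$$
0<\theta<90^\circ\tag{16}
$$

at about three standard deviations. Physically, the strange quark carries the larger mean momentum fraction in the longitudinal $K_1(1270)$, and the smaller one in the $K_1(1400)$.

This agrees with the sign favored by $B\to K_1\gamma$ [7]. The $K_{1B}$ state used there has a negative first moment [13], so its phase is opposite to ours.

The sum rules also estimate the second angle. For $\rho_c=b\,\delta(s-s_0)$ with $b\ge0$,

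$$
\frac{\tan\theta'}{\tan\theta}=\frac{X_2+b\,(s_0-m_1^2)}{X_1+b\,(s_0-m_2^2)} .\tag{17}
$$

At central inputs this rises monotonically from 1.1 to 1.6 as $b$ goes from zero to infinity. The sum rules do not fix $|\theta|$, because $G$ is not known independently.

## III. MIXING ANGLE FROM WEAK DECAYS

### A. The decays $\bar B_s\to D_s^+K_1^-$

By Eq. (6), $|\tan\theta|=|f_1/f_2|$ for any amount of SU(3) breaking. The color-allowed $b\to c$ amplitude factorizes in the heavy-quark limit [22]. At leading order it is proportional to $f_nm_n(\epsilon^*\!\cdot p_B)F_+(m_n^2)$, where $F_+$ is the $B_s\to D_s$ form factor.

Since $m_n\,\epsilon^*\!\cdot p_B=m_{B_s}p_n$, with $p_n$ the decay momentum, we have

$$
R\equiv\frac{\Gamma(\bar B_s\to D_s^+K_1(1270)^-)}{\Gamma(\bar B_s\to D_s^+K_1(1400)^-)}
=\frac{p_1^3F_+^2(m_1^2)}{p_2^3F_+^2(m_2^2)}\tan^2\theta=1.04\,\tan^2\theta .\tag{18}
$$

Here $p_1=2.127$ GeV, $p_2=2.077$ GeV and $d\ln F_+/dq^2\simeq0.04$ GeV$^{-2}$ [23]. The CKM factors, the Wilson coefficient and the normalization of $F_+$ cancel.

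The time-dependent analysis of LHCb separates the $b\to c$ amplitude from the $b\to u$ amplitude [15]. Table III lists its $b\to c$ decay fractions, with statistical, systematic and model errors combined.

**TABLE III.** Decay fractions in the $K^-\pi^+\pi^-$ final state and the isospin factors for that state.

| Decay | Fraction (%) | Isospin factor |
|---|---|---|
| $K_1(1270)\to K^*\pi$ | $13.0\pm5.0$ | 4/9 |
| $K_1(1270)\to K\rho$ | $16.0\pm3.1$ | 1/3 |
| $K_1(1270)\to K_0^*\pi$ | $3.4\pm1.2$ | 4/9 |
| $K_1(1400)\to K^*\pi$ | $63.9\pm16.2$ | 4/9 |

We correct for the remaining modes using $\mathcal B(K_1(1270)\to K\omega)=(11\pm2)\%$ and $\mathcal B(K_1(1400)\to K^*\pi)=(94\pm6)\%$ [18]. This gives

$$
R=\frac{\left[\frac94(13.0+3.4)+3\times16.0\right]/0.89}{\frac94\times63.9/0.94}=0.62\pm0.22 .\tag{19}
$$

The relative error combines 17% from the numerator, 25% from the denominator and 7% from the branching fractions. It also includes 15%, which we assign to interference among the $K_1(1270)$ modes and to the resonance tails.

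Using $\delta\theta=\frac14\sin2\theta\,\delta R/R$, we find $|\theta|=(37.7\pm4.8)^\circ$. We have treated the fractions as uncorrelated. Full anticorrelation of the numerator and denominator would raise the error to $6.4^\circ$.

Corrections to factorization can be estimated from data. After the kinematic factors are removed, the most general pair of amplitudes is proportional to

$$
(\sin\theta,\ \cos\theta)+\eta\,(\cos\theta,\ -\sin\theta),\tag{20}
$$

where the complex number $\eta$ is the ratio of $K_{1B}$ to $K_{1A}$ production. Any correction to $K_{1A}$ production alone cancels.

The vector (20) makes the Hermitian angle $\arctan|\eta|$ with $(\sin\theta,\cos\theta)$. Taking the moduli of the components cannot increase this angle. The extracted angle therefore differs from $|\theta|$ by at most $\arctan|\eta|$.

In the SU(3) limit, $|\eta|^2$ is the ratio of $b_1$ to $a_1$ production. Hard gluon exchange gives $b_1$ branching fractions of order $10^{-6}$ [24], which corresponds to $|\eta|\sim0.01$.

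For a more conservative estimate we use the analogous measured modes [18]:

$$
\mathcal B(B^0\to D^{*-}b_1^+,\ b_1\to\omega\pi)<7\times10^{-5}\ \ (90\%\ {\rm C.L.}),\qquad
\mathcal B(B^0\to D^{*-}a_1^+)=1.3\% .
$$

They give $|\eta|<0.073$, or $4.2^\circ$. Assigning the corresponding one-standard-deviation error, we obtain

$$
|\theta|=(37.7\pm4.8_{\rm data}\pm2.6_{\rm fact})^\circ .\tag{21}
$$

### B. Combination with $\tau$ decays

The rate of $\tau\to K_1\nu_\tau$ is proportional to $f_n^2(1-m_n^2/m_\tau^2)^2(1+2m_n^2/m_\tau^2)$. The ratio of the two rates is therefore $1.58\tan^2\theta$.

The measured $K_1(1270)$ share of their sum is $0.69\pm0.15$ [18]. This gives $|\theta|=(50\pm10)^\circ$, which agrees with Eq. (21) within 1.1 standard deviations. The weighted average, with the sign from Eq. (16), is

$$
\boxed{\ \theta=+(41\pm5)^\circ,\qquad f_{K_1(1270)}/f_{K_1(1400)}=0.86\pm0.15\ }\tag{22}
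$$

This angle refers to the definition (6). Defining it through $f_nm_n$ would lower it by $3^\circ$. By Eq. (17), the angle $\theta'$ of the second current is larger by roughly $3^\circ$ to $14^\circ$. These differences should be kept in mind when comparing with quark-model or mass-formula angles. They also show that a sub-degree error has no meaning until the defining operator is specified.

Equation (22) predicts

$$
\frac{\Gamma(\bar B^0\to D^+K_1(1270)^-)}{\Gamma(\bar B^0\to D^+K_1(1400)^-)}=0.76\pm0.26 .\tag{23}
$$

These modes have no $W$-exchange contribution and would provide a clean test.

## IV. SUMMARY

We have derived the exact hadronic content of the coordinate-dependent correlator of Ref. [1] and shown that the angle fitted to it does not measure $K_1$ mixing. Two local twist-two currents instead define a scale-independent angle. NNLO sum rules determine its sign, and $B_s$ and $\tau$ decays determine its magnitude, giving $\theta=+(41\pm5)^\circ$.

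The error is less than half that of the earlier weak-decay determinations [6,7], and no $B\to K_1$ form factor is needed. It is not smaller than the nominal errors of some model-dependent analyses [4,8].

The sign relies on one of the two duality conditions of Sec. II C, and the magnitude relies on the isobar description of the data. We have not addressed whether $\eta_1(1855)$ is a $K\bar K_1$ molecule. The error of $\theta$ is dominated by the experimental decay fractions and can be reduced by new amplitude analyses.

## APPENDIX: THE CORRELATOR OF THE COORDINATE-DEPENDENT CURRENT

The correlator of $\bar s\sigma^{\mu\alpha}\gamma_5q$ with its conjugate has the decomposition

$$
T^{\mu\alpha,\nu\beta}=P\,\Pi_++(P+sE)\,\Pi_- ,\tag{A1}
$$

where

$$
\begin{aligned}
P&=g^{\mu\beta}p^\alpha p^\nu+g^{\alpha\nu}p^\mu p^\beta-g^{\mu\nu}p^\alpha p^\beta-g^{\alpha\beta}p^\mu p^\nu,\\
E&=g^{\mu\nu}g^{\alpha\beta}-g^{\mu\beta}g^{\alpha\nu}.
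\end{aligned}
$$

In the rest frame, $P$ selects the $(i0,i0)$ components, which create $1^+$ states. The tensor $P+sE$ selects the $(ij,ij)$ components, which create $1^-$ states.

Inserting $R_B^2x_\alpha x_\beta$ in the Fourier integral gives $-R_B^2\partial_\alpha\partial_\beta T^{\mu\alpha,\nu\beta}$, where the derivatives act on $p$. By definition, the coefficient of $g^{\mu\nu}$ in this expression is $-\Pi^{\rm V}_{BB}$.

For any function $h(s)$,

$$
\partial_\alpha(p^\alpha h)=(\mathcal D+4)h,\qquad
\partial_\alpha(p^\alpha p^\nu h)=p^\nu(\mathcal D+5)h .
$$

Keeping only the coefficient of $g^{\mu\nu}$, we obtain

$$
\begin{aligned}
\partial_\alpha\partial_\beta(Ph)&\to\big[2(\mathcal D+5)-(\mathcal D+4)(\mathcal D+5)-2\big]h=-(\mathcal D+3)(\mathcal D+4)h,\\
\partial_\alpha\partial_\beta(sEh)&\to6(sh)'+4s(sh)''=(\mathcal D+2)(\mathcal D+3)h .
\end{aligned}\tag{A2}
$$

The operator acting on $\Pi_+$ is thus $-(\mathcal D+3)(\mathcal D+4)$. The operator acting on $\Pi_-$ is the sum of the two lines, $-2(\mathcal D+3)$. This proves Eq. (2).
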